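\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\renewenvironment{proof}{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\title{Polylogarithmic Morphs of Planar Drawings\\ Through 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We show that any two planar straight-line drawings of the same $n$-vertex planar graph are joined by a crossing-free morph through three-dimensional space that consists of $O(\log^3 n)$ linear steps. The best previous bounds were $O(n^2)$ in general and $O(n)$ for drawings with the same embedding. Within the plane, $\Omega(n)$ steps are sometimes necessary.
\end{abstract}

\section{Introduction}

A {\em morph} is a continuous deformation of one straight-line drawing of a graph into another. Its complexity is usually measured in {\em linear steps}, during each of which every vertex moves at constant speed along a segment. This measure is well understood for morphs that stay in the plane. Our main result is that a third dimension reduces it from linear to polylogarithmic, for all planar graphs.

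Cairns~\cite{cairns} and Thomassen~\cite{thomassen} proved that a planar morph exists between any two drawings with the same embedding. Alamdari {\em et al.}~\cite{soda} gave the first polynomial bound on the number of steps, and the worst-case answer is now known to be $\Theta(n)$~\cite{howto,icalp}. Angelini {\em et al.}~\cite{convex} obtained the same bound for morphs that preserve convexity.

Arseneva {\em et al.}~\cite{pole} asked whether $o(n)$ steps suffice for two planar drawings with the same embedding, if the intermediate drawings may be crossing-free drawings in $\R^3$. They settled the case of trees, with $O(\log n)$ steps; see~\cite{grid} for morphs of trees on a small grid. Buchin {\em et al.}~\cite{buchin} proved that $O(n^2)$ steps suffice for every planar graph, even if the two embeddings differ. They also discussed the obstacles to a linear lower bound, and untwisted in $O(1)$ steps a drawing of nested triangles that needs $\Omega(n)$ steps in the plane. As far as we know, no sublinear bound was available even for outerplanar graphs.

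We prove that $O(\log^3 n)$ steps suffice for any two planar straight-line drawings of any $n$-vertex planar graph, whatever their embeddings (Theorem~\ref{th:main}). This answers the question of~\cite{pole}, improves the bound of~\cite{buchin}, and excludes every lower bound of the form $n^{\Omega(1)}$.

Our starting point is the method of~\cite{convex}, which builds on~\cite{icalp}. There, a drawing is replaced in one step by any other level planar drawing with the same levels. This freedom is used to make a small part of the graph removable. The smaller graph is morphed recursively, and the removed part is reinserted without adding steps to the recursive morph. In three dimensions the levels themselves can be exchanged, and up to $O(1)$ steps a drawing of a triangulation is determined by the upward orientation of its edges. We use this larger freedom to remove a constant fraction of the vertices at once, as in Kirkpatrick's hierarchy~\cite{kirkpatrick}. Two ingredients are needed.

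The first is a pair of decompositions of triangulations. One provides linearly many edges that can be contracted in every drawing that is close to a Schnyder wood~\cite{schnyder}, after $O(1)$ steps. The other provides linearly many edges for an arbitrary drawing, but these edges depend on the drawing. We use the latter recursively to bring any drawing close to a Schnyder wood, and the former to reach a fixed target.

The second ingredient deals with long sequences of nested separating triangles, which can block the contractions. Each triangle is easy to repair by an affine map, but nested maps compose, and the rotations add up. We place the nested regions on different horizontal planes and connect them by flexible pipes. The pipes get rid of multiples of $4\pi$ by Dirac's belt trick~\cite{newman}. The example of Buchin {\em et al.} mentioned above is the closest precedent for this step.

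Two questions remain open. We have no superconstant lower bound, so the true number of steps may be $O(\log n)$, as for trees, or even smaller. Also, our intermediate drawings use widely different scales, and we claim no bound on their resolution.

\section{Definitions and Preliminaries}\label{se:prelim}

{\bf Drawings and Morphs.} A straight-line drawing in $\R^3$ is {\em crossing-free} if no two distinct points of the graph (vertices or points on edges) have the same position. A morph is crossing-free if all its drawings are. Planar drawings lie in the plane $z=0$. A drawing is crossing-free whenever a parallel or central projection of it is a planar drawing.

A {\em triangulation} is a simple maximal plane graph whose three external vertices have degree at most $4$; the last condition is only for convenience. A {\em drawing} of a triangulation $G=(V,E)$ is a planar straight-line drawing with the given embedding, written as a pair $\Gamma=(x,y)$ of functions on $V$. By a standard degree argument, $(x,y)$ is a drawing if and only if every internal face has positive signed area. These areas are linear in $x$ for fixed $y$. Hence, if two drawings differ by displacements that are all parallel, the linear morph between them is planar; this is the fact about unidirectional morphs used in~\cite{icalp,convex}.

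\smallskip\noindent
{\bf Level Functions.} We call $y:V\to\R$ a {\em level function} if $(x,y)$ is a drawing for some $x$, called a {\em partner} of $y$. The partners of $y$ form a convex set.

Floater~\cite{floater} proved that one obtains a drawing whenever the external vertices form a correctly oriented triangle and every internal vertex is a convex combination of its neighbors with positive coefficients. It follows that $y$ is a level function if it is not constant on the external vertices and every internal vertex has a strictly higher and a strictly lower neighbor: choose coefficients that are satisfied by $y$, and solve for $x$. See~\cite{convex,hong,kleist} for versions with convex faces.

An orientation of $G$ is {\em bipolar} if it is acyclic and has no internal source or sink. A drawing without horizontal edges {\em induces} a bipolar orientation, by directing the edges upward. Conversely, every function that increases along the edges of a bipolar orientation is a level function. A {\em link} is a pair $(y,y')$ such that $y_t=(1-t)y+ty'$ is a level function for all $t\in[0,1]$. If $y$ and $y'$ induce $D$ and $D'$, the link {\em transforms} $D$ into $D'$. Two functions inducing the same bipolar orientation form a link, and so do the $y$-coordinates at the two ends of a planar linear morph.

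\begin{lemma}\label{le:link}
If $(x,y)$ and $(x',y')$ are drawings and $(y,y')$ is a link, then there is a crossing-free morph with four steps between the two drawings.
\end{lemma}

\begin{proof}
Use
\[(x,y,0)\to(x,y,y')\to(x',y,y')\to(x',y',y')\to(x',y',0).\]
In every step but the second, a coordinate projection is one of the two drawings. In the second step, two distinct points $p,q$ of the graph can meet only if $y(p)=y(q)$ and $y'(p)=y'(q)$. Then $y_t(p)=y_t(q)$ for all $t$, so $x_t(p)\ne x_t(q)$ for every partner $x_t$ of $y_t$. By convexity, the sign of $x_t(p)-x_t(q)$ does not depend on the partner. It is locally constant in $t$, since $x_t$ remains a partner at nearby times. So $x(p)-x(q)$ and $x'(p)-x'(q)$ have the same sign, and the points do not meet.
\end{proof}

\noindent
{\bf Angle Assignments.} A {\em corner} is a pair $(e,e')$ of edges, its {\em sides}, that are consecutive counter-clockwise around a vertex and enclose an internal face. An {\em assignment} gives a non-negative value to each corner, with sum $1$ in each internal face and sum $2$ around each internal vertex. For $f:E\to\R$, let $\partial f(e,e')=f(e')-f(e)$. The function $\partial f$ sums to zero in each internal face and around each internal vertex.

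The corners are the arcs of a connected plane graph on the node set $E$, whose bounded faces correspond to the internal faces and internal vertices of $G$. Hence any two assignments differ by some $\partial f$, and $f$ is unique up to a constant. Their {\em distance} is $\max f-\min f$. Such potentials are familiar from the theory of planar orientations~\cite{felsner}.

A corner is {\em marked} in an orientation $D$ if one of its sides enters its vertex and the other leaves it. Let $\alpha_D$ be $1$ on the marked corners and $0$ elsewhere. Let $D[f]$ arise from $D$ by reversing the edges $e$ for which $\lfloor f(e)\rfloor$ is odd.

\begin{lemma}\label{le:round}
(i) $D$ is bipolar if and only if $\alpha_D$ is an assignment. (ii) If $D$ is bipolar and $\alpha=\alpha_D+\partial f$ is an assignment, then $D[f]$ is bipolar. Its assignment is $\alpha_D+\partial\lfloor f\rfloor$, at distance less than $1$ from $\alpha$.
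\end{lemma}

\begin{proof}
(i) Necessity is seen in a drawing that induces $D$. Conversely, let $\alpha_D$ be an assignment. Then there is no internal source or sink. A directed cycle of length $\ell$ with $k$ vertices inside would enclose $2k+\ell-2$ faces but at least $2k+\ell$ marked corners, which is impossible.

(ii) The inequalities $f(e')-f(e)\ge-\alpha_D(e,e')$ have integer right-hand sides, so they hold for $\lfloor f\rfloor$. Thus $\alpha_D+\partial\lfloor f\rfloor$ is an assignment with values $0$ and $1$. It is odd exactly on the marked corners of $D[f]$.
\end{proof}

A {\em $3$-orientation} is an orientation in which every internal vertex has outdegree $3$. Every triangulation has one~\cite{schnyder}. Its assignment gives each corner one third of the number of its sides that leave its vertex, so all values are at most $2/3$. We identify bipolar orientations and $3$-orientations with their assignments when speaking of distances.

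\begin{lemma}\label{le:near}
If two bipolar orientations $D,D'$ are at distance at most $R\ge1$ from the same $3$-orientation $\psi$, then $O(R^2)$ links transform $D$ into $D'$.
\end{lemma}

\begin{proof}
Write $\psi=\alpha_D+\partial f=\alpha_{D'}+\partial f'$ and put $r=R+1$. By adding constants we may assume that $0\le f,f'<r$ and that $f-f'$ is integral. Then $D[f]$ and $D'[f']$ have the same assignment, so they are equal or opposite. Opposite orientations are joined by the links $(y,x)$ and $(x,-y)$ of a generic drawing $(x,y)$. By symmetry, it remains to join $D=D[f/r]$ to $D[f]$. We show that one link joins $D[sf]$ to $D[s'f]$ whenever $1/r\le s<s'\le1$ and $s'-s\le1/(4r^2)$.

Let $h=\lfloor sf\rfloor$ and $h'=\lfloor s'f\rfloor$, so that $0\le h'-h\le1$. Suppose that $h\neq h'$ on all three edges of an internal face. On these edges $sf$ is at most $1/(4r)$ below an integer. So the three values of $\alpha_D+\partial(sf)=(1-s)\alpha_D+s\psi$ in the face are within $1/(4r)$ of integers, and one of them is at least $1-1/(4r)$. But all of them are at most $1-s/3\le1-1/(3r)$. Hence every internal face has an edge on which $h=h'$.

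Choose $y,y'$ inducing $D[sf],D[s'f]$ so that no two edges become horizontal at the same time in $y_t$. When no edge is horizontal, $y_t$ induces an orientation $D[h'']$ with $h''(e)\in\{h(e),h'(e)\}$ for all $e$. Consider $\alpha_D+\partial h''$ in an internal face. Each of the two corners at an unchanged edge has the value it has for $h$ or for $h'$, namely $0$ or $1$. The third value is therefore $1$, $0$, or $-1$. In the last case all three corners are marked and the face is a directed cycle, which is impossible. So $D[h'']$ is bipolar by Lemma~\ref{le:round}. When one edge is horizontal, both of its directions give bipolar orientations, so every internal vertex still has a strictly higher and a strictly lower neighbor. Thus $(y,y')$ is a link.
\end{proof}

\noindent
{\bf Contractions.} Let $I$ be an independent set of internal vertices without external neighbors, and choose a neighbor $a=a_v$ of each $v\in I$. Let $G'$ arise by deleting each $v\in I$ and triangulating the resulting face by diagonals from $a_v$. If $G'$ is simple, we call it a {\em contraction} of $G$ of {\em size} $|I|$; it is again a triangulation. Denote by $(a,p,v)$ and $(a,v,q)$, in counter-clockwise order, the faces at the edge $va$. Their corners at $p$ and $q$ are the {\em tips} of $va$. Mapping each $v$ to $a_v$ maps every edge other than the edges $va_v$ to an edge of $G'$. A bipolar orientation of $G$ is a {\em lift} of one of $G'$ if this map preserves the directions of these edges.

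An edge is {\em contractible} if its ends have exactly two common neighbors. An induced matching of contractible edges, whose ends have no external neighbors, defines a contraction. Indeed, parallel edges could only come from a non-facial triangle through one matching edge or from a $4$-cycle through two.

For a drawing $\Gamma'=(x,y)$ of $G'$ and $v\in I$, define the {\em sector}
\[S_v(\Gamma')=\{u\in\R^2:\det(p-a,u)>0,\ \det(u,q-a)>0\}.\]
This open convex cone is not empty, since the edges $ap$ and $aq$ do not overlap. Choose $u_v\in S_v(\Gamma')$ and place each $v$ at $a_v+\varepsilon u_v$. For small $\varepsilon>0$ all internal faces have positive area, so this {\em reinsertion} gives a drawing of $G$. Reinsertion next to a neighbor goes back to~\cite{cairns,howto}. Call $v$ {\em free} if $(y(p)-y(a))(y(q)-y(a))<0$, and {\em forced} otherwise.

\begin{lemma}\label{le:sector}
(i) A bipolar orientation of $G$ is a lift if and only if no tip of an edge $va_v$ is marked.
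(ii) The projection of $S_v(\Gamma')$ to the $y$-axis depends only on $y$. It is $\R$ if $v$ is free. Otherwise it is $(0,\infty)$ or $(-\infty,0)$, and it does not change along a continuous family of level functions for which $v$ is forced.
(iii) If $\Gamma'$ induces $D'$, then every lift of $D'$ is induced by a reinsertion into $\Gamma'$. Any two lifts of $D'$ are joined by a link.
\end{lemma}

\begin{proof}
(i) The tips are unmarked exactly if edges with the same image have the same direction. In this case the faces of $G'$ keep their marks, and $a_v$ gains the two marks of $v$ and loses the two marks of the faces at $va_v$. Now apply Lemma~\ref{le:round}(i).

(ii) The sector contains a horizontal vector exactly if $v$ is free. Otherwise it lies in the upper or in the lower open half-plane. Which one is locally constant, since a vector of the sector remains in it for nearby drawings. It does not depend on the partner, because the partners form a convex set.

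(iii) If $v$ is free, both directions of $va$ are available. If $v$ is forced, reversing $va$ changes the number of marked corners at $v$ by two, so all lifts agree on $va$. Finally, moving the vectors $u_v$ linearly inside their sectors is a planar morph for small $\varepsilon$.
\end{proof}

\noindent
{\bf Cascades.} A {\em slide} of a drawing $\Gamma$ consists of sets $U\subseteq W$ of internal vertices, a displacement $\delta:V\to\R^2$ that vanishes outside $W$, and an orientation-preserving affine map $A$, such that:
\begin{itemize}
\item $\Gamma+\delta$ is a drawing, it equals $A\circ\Gamma$ on $U$, and $\Gamma(U)$ is not collinear;
\item all vectors $\delta(v)$, $v\in V$, and $A(p)-p$, $p\in\R^2$, are parallel to one direction.
\end{itemize}
Then $\Gamma+t\delta$ is a drawing and $(1-t)\,\mathrm{id}+tA$ preserves orientation, for all $t\in[0,1]$.

A {\em cascade} of {\em width} $w\ge2$ is a family of slides $(U_i,W_i,\delta_i,A_i)$ of $\Gamma$, indexed by the non-root nodes of a rooted tree, with the following properties. Here $\dist$ is the distance in $G$, and for the root $0$ we put $U_0=V$ and $A_0=\mathrm{id}$.
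\begin{description}
\item[(C1)] If $j$ is a child of $i\neq0$, then $\dist(W_j,V\setminus U_i)\ge w$.
\item[(C2)] If $i$ and $j$ are siblings, then $\dist(W_i,W_j)\ge w$, and the convex hulls of $(\Gamma+t\delta_i)(U_i)$ and $(\Gamma+t\delta_j)(U_j)$ are disjoint for every $t\in[0,1]$.
\end{description}
Let $\Delta_i$ be the sum of the $\delta_j$ over the children $j$ of $i$. By (C2) each face is affected by at most one summand, so $\Gamma+t\Delta_i$ is a drawing. Put $C_0=\mathrm{id}$, and $C_j=C_i\circ A_j$ if $j$ is a child of $i$. The {\em result} of the cascade is
\[\Gamma^*(v)=C_i\bigl(\Gamma(v)+\Delta_i(v)\bigr),\qquad i\text{ the deepest node with }v\in U_i.\]
By (C1), every face is drawn as in $C_i\circ(\Gamma+\Delta_i)$, where $i$ is the deepest node such that $U_i$ contains its three vertices. Hence $\Gamma^*$ is a drawing. If $\Gamma$ and $\Gamma^*$ induce $D$ and $D^*$, the cascade {\em transforms} $D$ into $D^*$. A {\em $w$-move} is a link or a cascade of width $w$.

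\section{Decompositions of Triangulations}\label{se:decomp}

Throughout this section $G$ is a triangulation with $n$ vertices, $c>0$ is a sufficiently small constant, and $n_0$ is a sufficiently large one. We first find one contraction that suits all $3$-orientations. The use of a maximal matching of contractible edges follows Cheng {\em et al.}~\cite{cheng}.

\begin{lemma}\label{le:universal}
If $n\ge n_0$, then $G$ has a contraction of size at least $cn$ such that every $3$-orientation of $G$ is at distance at most $2$ from a lift.
\end{lemma}

\begin{proof}
Let $H_0$ consist of the external vertices, their neighbors, and the vertices of degree more than $200$; thus $|H_0|\le0.03n+O(1)$. Let $M_0$ be a maximal matching of contractible edges with no end in $H_0$, and let $H=H_0\cup V(M_0)$. We claim that $n\le12|H|$.

By planarity, at most $2|H|$ vertices outside $H$ have three or more neighbors in $H$. Let $v\notin H$ have at most two. All contractible edges at $v$ end in $H$. An edge $vu$ is contractible exactly if $u$ is incident to no chord of the cycle formed by the neighbors of $v$. So this cycle has a chord. Since chords do not cross, each of the two arcs cut off by the chord contains a vertex incident to no chord. These two vertices are the neighbors $h,h'$ of $v$ in $H$. They are separated by the triangle formed by $v$ and the chord, so they have at most three common neighbors. The pairs $hh'$ arising in this way form a planar graph on $H$. Hence there are at most $9|H|$ such vertices $v$, and the claim follows.

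Thus $|M_0|=\Omega(n)$. As the degrees in $V(M_0)$ are bounded, $M_0$ contains an induced matching $M$ of size at least $cn$, which defines our contraction.

Let $\psi$ be a $3$-orientation. For each $e\in M$ and each end $u$ of $e$, put $g=1/3$ on the maximal run of edges entering $u$ that immediately follows $e$ counter-clockwise around $u$. Put $g=-1/3$ on the corresponding clockwise run. Runs may be empty. They are disjoint, since $u$ has outgoing edges other than $e$. Put $g=0$ on all remaining edges. As $M$ is induced, $g$ vanishes on all edges leaving a vertex of $M$.

We check that $\beta=\psi+\partial g$ is non-negative. At a vertex outside $V(M)$, every side with $g\ne0$ is outgoing and contributes $1/3$ to $\psi$. At a vertex of $M$, the only corners that decrease lie between the end of a run and an outgoing edge, and they decrease by $1/3$. Moreover, $\beta$ vanishes at the tips: each side of a tip that leaves its vertex is the first edge of a run, and contributes $1/3$ to $\psi$ and $-1/3$ to $\partial g$.

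Take any lift $D$ and write $\beta=\alpha_D+\partial f$. Then $f$ has equal values on the two sides of each tip. By Lemmata~\ref{le:round} and~\ref{le:sector}(i), $D[f]$ is a lift at distance at most $1+2/3$ from $\psi$.
\end{proof}

Schnyder woods are known to extend locally when a contraction is undone~\cite{goncalves}. We need a quantitative version.

\begin{lemma}\label{le:undo}
Let $G'$ be a contraction of $G$ and let $D$ be a lift of $D'$. If $D'$ is at distance at most $1$ from a $3$-orientation of $G'$, then $D$ is at distance at most $5$ from a $3$-orientation of $G$.
\end{lemma}

\begin{proof}
Restore the vertices of $I$ one at a time. By Lemma~\ref{le:sector}(i), $D$ defines a bipolar orientation of each intermediate triangulation. We maintain a $3$-orientation $\psi$ and a function $f$ with $\psi=\alpha_D+\partial f$.

When $v$ is restored, give every edge except $va$ the direction in $\psi$ and the value of $f$ of its image. Let $k$ of the edges $ap,aq$ leave $a$, and let $s$ other edges leaving $a$ be handed over to $v$. Then $a$ has outdegree $3-s$, and $v$ has outdegree $s+k\le3$. We orient $va$. If $ap$ enters $a$, we reverse one of $ap,vp$; we treat $q$ likewise. These are $3-k$ choices, each giving one outgoing edge to $a$ or to $v$ as we wish. We make $s$ of them in favor of $a$, and obtain a $3$-orientation.

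A reversed edge has one incident face that is not incident to $va$. There, the reversal changes the two corners at the edge by $1/3$ and $-1/3$. So, after changing $f$ by $\pm1/3$ on the reversed edges, $\psi-\alpha_D-\partial f$ vanishes outside the two faces at $va$. The sums around $p$ and $q$ show that it vanishes at the tips. Choose $f(va)$ so that it vanishes at one further corner of these faces. The sums in the two faces and around $v$ then make it vanish everywhere. Note that $|f(va)-f(vp)|\le1$.

An edge of $G'$ bounds at most two faces of $G-I$, so every value inherited from it is changed at most twice. The values $f(va)$ are never changed. Hence the final distance is at most $1+2(2/3+1)<5$.
\end{proof}

For an arbitrary bipolar orientation we let the contraction depend on the orientation, and we also use cascades.

\begin{lemma}\label{le:arbitrary}
Let $n\ge n_0$ and $w\ge2$. For every bipolar orientation $D$ of $G$ there is a contraction of size at least $cn$ such that $O(w)$ $w$-moves transform $D$ into a lift.
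\end{lemma}

\begin{proof}
Let $\Gamma$ be a drawing in general position that induces $D$, and let $\gamma>0$ be a small constant.

{\bf Case 1:} At least $\gamma n$ vertices have degree at most $5$. Choose among them an independent set $I$ of $\Omega(n)$ vertices without external neighbors. For $v\in I$, triangulate the polygon formed by its neighbors in $\Gamma$. As in~\cite{cairns}, a triangulation of a polygon with at most five vertices is a fan from one vertex $a_v$. This yields a planar straight-line drawing, hence a contraction. Move all $v\in I$ linearly toward $a_v$, stopping just before it. Each face area is an affine function of time, is positive initially, and would be non-negative on arrival. So the morph is planar and gives a link. At its end no tip is marked.

{\bf Case 2:} Fewer than $\gamma n$ vertices have degree at most $5$. Since $\sum_v(\deg v-6)=-12$, the degrees different from $6$ sum to $O(\gamma n)$. So only $O(\gamma n)$ vertices are within distance $5$ of a vertex of degree different from $6$. For small $\gamma$ we can thus choose $\Omega(n)$ {\em centers}, at pairwise distance at least $6$, such that all vertices within distance $5$ of a center have degree $6$. In particular these vertices are internal.

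Call an edge {\em good} if it is contractible and its tips are unmarked in $D$. A {\em site} is a triangle $abb'$ of $G$ together with a vertex $v$ that is the only neighbor of $a$ inside the triangle. Then $v$ is adjacent to $b$ and $b'$, and $va$ is contractible. We claim that there is a good edge or a site within distance $2$ of each center.

The edge from the center to its lowest higher neighbor has unmarked tips. If it is not good, it lies on a separating triangle $abb'$. Each vertex of this triangle has four further neighbors, at least one on either side. If one of them has a single neighbor inside, we have a site. If one of them, say $a$, has a single neighbor $u$ outside, then the triangle $ubb'$ with the vertex $a$ is a site. Otherwise each has exactly two neighbors inside. The transitive reduction of $D$ is connected, so it has an edge from the triangle to its interior, say $au$. Its tips are unmarked, because it is not transitive. Let $b,u,u',b'$ be the neighbors of $a$ in the closed triangle, in order. If $u$ were adjacent to $b'$, then $u',u$ would be the two inner neighbors of $b'$, the triangle $b'ub$ would be a face, and $u$ would be the only inner neighbor of $b$. So $au$ is contractible, and the claim holds.

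Edges and sites found at different centers are disjoint and non-adjacent. If half of the centers give good edges, we contract these and need no move. So assume that we have $\Omega(n)$ sites. Inclusion of their triangles defines a rooted forest.

To {\em shift} a site by $\tau\in[0,1)$, move $v$ the fraction $\tau$ of the way to $a$, and let the interior of the triangle $vbb'$ follow affinely. This is a slide, with $U=W$ the set of vertices in the closed triangle $vbb'$. Shifts of different sites commute, since their triangles are vertex-disjoint and the definition is invariant under affine maps. For any set of sites, choose the values $\tau$ from the outside in, generic and close to $1$. After these shifts no edge is horizontal, and the edges $va$ of the shifted sites have unmarked tips. It therefore suffices to shift half of the sites with $O(w)$ moves.

Partition the forest into paths by joining each node to a child of maximum height. Sites of equal height have disjoint closed triangles, so they can be shifted together by one planar linear morph. Thus $2w$ links shift all sites on paths with fewer than $2w$ nodes.

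On each remaining path, discard the top $w$ sites; at least half are left. Split the sites that are left into $w$ classes by their depth in the forest modulo $w$. Each class, ordered by inclusion below a common root, is a cascade of width $w$. Indeed, $w-1$ disjoint triangles lie between any two nested sites of a class, which gives (C1). Now take two incomparable sites of a class. They lie on different paths, so one of these paths contains no common ancestor of the two sites. Its $w$ discarded triangles separate them. Also, each shift stays in the closed triangle of its site, and these two triangles are disjoint. This gives (C2).

A slight rotation of all the drawings removes horizontal edges from the intermediate ones without changing the first or the last orientation.
\end{proof}

\section{Three-Dimensional Morphs for Cascades}\label{se:pipes}

The maps $C_i$ of a cascade may involve $\Theta(n)$ full turns. We show that a cascade of sufficiently large constant width can nevertheless be carried out in $O(1)$ steps.

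A {\em route} is a path of orientation-preserving affine maps of the plane that starts at the identity and consists of six linear steps. Its {\em turn} at a given time is the total angle by which the second column of its linear part has rotated. In one step this column sweeps an angle smaller than $\pi$.

By a {\em homothety} we mean a map $p\mapsto\lambda p+b$ with $\lambda>0$. A {\em section} is an injective affine map $\R^2\to\R^3$. The {\em positive side} of its image plane is the side to which the cross product of its two columns points. In this section, horizontal and vertical refer to the $z$-coordinate.

\begin{lemma}\label{le:pipe}
There is a constant $K$ with the following property. Let $Z\subset\R^2$ be a convex polygon with non-empty interior. Let $P,Q$ be routes that end at the same map, with final turns congruent modulo $4\pi$. Then there is a motion of sections $\Phi_1,\dots,\Phi_K$ with $O(1)$ linear steps, during which $P$ and $Q$ are traversed with pauses on a schedule independent of $Z,P,Q$, such that at all times:
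\begin{description}
\item[(P1)] $\Phi_1=(P,0)$ and $\Phi_K=(H\circ Q,h)$, where $h\in\R$ and $H$ is a homothety whose ratio does not depend on time. Every $\Phi_k(Z)$ projects vertically into $P(Z)$.
\item[(P2)] For $k<K$, a parallel or central projection of the convex hull of $\Phi_k(Z)\cup\Phi_{k+1}(Z)$ to the plane of $\Phi_k$ sends $\Phi_{k+1}(p)$ to $\Phi_k(p)$ for all $p\in Z$.
\item[(P3)] The plane of $\Phi_k$ has $\Phi_{k-1}(Z)$ strictly on its negative side (if $k>1$) and all $\Phi_l(Z)$, $l>k$, strictly on its positive side.
\end{description}
Moreover, at the first and at the last instant every $\Phi_k$ has the form $(H_k\circ P,h_k)$, with $H_k$ a homothety and $h_k\in\R$.
\end{lemma}

\begin{proof}
{\em The belt trick.} Let $\rho_\theta$ be the rotation by $\theta$ about the $z$-axis. Let $[q]$ be the rotation given by conjugation with a non-zero quaternion $q$, and put $q_\theta=\cos\frac\theta2+\mathbf k\sin\frac\theta2$. For $s\in[0,1]$ define
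\[R(\theta,\theta',s)=\rho_\theta\,\bigl[(1-s)\mathbf i+s\,q_{\theta'-\theta}\bigr]\,\bigl[(1-s)\mathbf i+s\bigr]^{-1}.\]
This rotation depends continuously on its arguments. It equals $\rho_\theta$ for $s=0$ and $\rho_{\theta'}$ for $s=1$. If $\theta'\equiv\theta\pmod{4\pi}$, it equals $\rho_\theta$ for all $s$.

{\em A chain of vectors.} Let $m$ be a large even constant. We move vectors $g_0,\dots,g_m$ and $\nu_0,\dots,\nu_{m-2}$ in $\R^3$. Let $T_j$ be the $3\times2$ matrix with columns $g_j$ and $g_{j+1}$, the one with even index first. We shall maintain
\begin{equation}\label{eq:chain}
\det(T_j,\nu_j)>0,\qquad\det(T_{j+1},\,\nu_j+g_j-g_{j+2})>0\qquad(0\le j\le m-2).
\end{equation}
The matrices $T_0$ and $T_{m-1}$ are always the linear parts of $P$ and $Q$, with zero third row. The other vectors depend on parameters $\theta,\theta'\in[-6\pi,6\pi]$. Let $s_j$ be $0$ for $j\le4$, be $1$ for $j\ge m-4$, and be evenly spaced in between. With $R_j=R(\theta,\theta',s_j)$, put $\nu_j=R_je_3$. For $2\le j\le m-2$, put $g_j=R_je_1$ if $j$ is even and $g_j=R_je_2$ if $j$ is odd.

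For $2\le j\le m-4$ both determinants in~(\ref{eq:chain}) exceed $1/2$ if $m$ is large, by uniform continuity. For the other four values of $j$, the vectors $g_j,g_{j+1},g_{j+2}$ are horizontal and $\nu_j=e_3$. There~(\ref{eq:chain}) holds as long as $\theta$ and $\theta'$ differ by less than $\pi/2$ from the current turns of $P$ and $Q$, respectively.

Start with $\theta=\theta'=0$. During each of the six steps of the routes, keep $\theta$ and $\theta'$ fixed at the midpoints of the intervals swept by the turns. In the pause before the step, bring them to these values in a constant number of small increments, moving the vectors linearly in each increment. This keeps~(\ref{eq:chain}): for $2\le j\le m-4$ by uniform continuity, and at the two ends because the conditions that involve $P$ or $Q$ are linear in $g_2$ or $g_{m-2}$. After the sixth step, bring $\theta,\theta'$ to the final turns in the same way. Now all $R_j$ equal $\rho_\theta$. In one more step move $g_2,\dots,g_{m-2}$ to the corresponding columns of $T_0=T_{m-1}$. All vectors $g_j$ are horizontal and those of odd index have one common direction, so~(\ref{eq:chain}) persists.

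{\em The sections.} Let $T_j^+$ be $T_j$ with $g_j$ replaced by $g_j+\nu_j$. Put $K=2m$, and let $S_2,\dots,S_K$ be the sequence $T_0,T_0^+,T_1,T_1^+,\dots,T_{m-1}$. Then $S_{k+1}$ arises from $S_k$ by adding or subtracting a vector $d_k$ in one column, where $d_k$ is $\nu_j$ or $\nu_j+g_j-g_{j+2}$. By~(\ref{eq:chain}),
\[\det(S_k,d_k)=\det(S_{k+1},d_k)>0.\]
At both ends of the motion all $T_j$ are equal and all $d_k$ equal $e_3$. We add a first step that moves each $T_j^+$ from $T_j$ to its position, and a last step that moves it back, keeping $d_k=e_3$.

Let $o$ be an interior point of $Z$. Define $\Phi_1=(P,0)$ and
\[\Phi_k(p)=(P(o),1)+\lambda\Bigl(S_k(p-o)+\sum_{l=2}^{k-1}L_ld_l\Bigr)\qquad(2\le k\le K),\]
with positive constants $L_l$ and $\lambda$. These maps move linearly in every step. For $k\ge2$ we have $\Phi_{k+1}(p)-\Phi_k(p)=\lambda(L_k+\sigma)d_k$, where $|\sigma|$ is at most the diameter of $Z$. This gives (P2), by projection along $d_k$. Choose $L_{K-1},L_{K-2},\dots,L_2$ in this order, each sufficiently large. By compactness of the time interval, the term $L_kd_k$ then puts all later sections on the positive side of $\Phi_k$, and $\Phi_k(Z)$ on the negative side of $\Phi_{k+1}$. Finally choose $\lambda<1$ so small that all sets $\Phi_k(Z)$ project into $P(Z)$. The sections $\Phi_1$ and $\Phi_2$ are horizontal, at heights $0$ and $1$, and correspond under projection from a point at height $1/(1-\lambda)$. This gives the remaining cases of (P2) and (P3).
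\end{proof}

\begin{theorem}\label{th:cascade}
If $\Gamma^*$ is the result of a cascade of width $K+1$ on $\Gamma$, then there is a crossing-free morph with $O(1)$ steps from $\Gamma$ to $\Gamma^*$.
\end{theorem}

\begin{proof}
For a node $j\neq0$, let $Z_j$ be the convex hull of $\Gamma(U_j)$, and let {\em layer} $k$ of $j$ consist of the vertices at distance $k$ from $V\setminus U_j$. Let $V_j$ be the union of the layers $k\ge K$, and let $V_0=V$. The {\em piece} $X_i$ is $V_i$ without the layers $k\ge2$ of the children of $i$. It contains layer $K$ of $i$ (if $i\ne0$) and layer $1$ of each child. The pieces and the layers $2,\dots,K-1$ partition $V$. Every edge lies within a piece or within two consecutive layers $k,k+1\le K$ of one node.

{\em Planar motions.} We define, from the root down, routes $Q_i$ that end at $C_i$ and rest during their first step. Let $s$ grow from $0$ to $1$ in the first step and then stay at $1$. The drawings
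\[\Lambda_i=Q_i\circ(\Gamma+s\Delta_i)\]
form a planar morph with six linear steps. Start with $Q_0=\mathrm{id}$. For a child $j$ of $i$, we have $\Lambda_i=P_j\circ\Gamma$ on $U_j$, where $P_j=Q_i\circ((1-s)\,\mathrm{id}+sA_j)$ is a route that ends at $C_j$. Choose $\theta\in[-2\pi,2\pi]$ congruent to its final turn modulo $4\pi$. Let $Q_j$ rest, then pass in four steps through the rotations by $\theta/4,\theta/2,3\theta/4,\theta$, and then move to $C_j$. The last step preserves orientation, because the direction of the second column is fixed. Apply Lemma~\ref{le:pipe} to $Z_j,P_j,Q_j$, for all $j$ on the same schedule.

By (C1), $\Delta_j$ vanishes on the first $K$ layers of $j$. A vertex that it moves is internal and has all its neighbors in $U_j$, so it is not an extreme point of $\Lambda_j(U_j)$. Hence
\begin{equation}\label{eq:hull}
\Lambda_j(U_j)\subseteq Q_j(Z_j).
\end{equation}

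{\em Assembly.} From the leaves up, we build a crossing-free morph $\mathcal M_i$ of the subgraph induced by $V_i$. In it, $X_i$ follows $\Lambda_i$ in the plane $z=0$. Every other vertex belongs to $U_j$ for a child $j$, and stays strictly above $P_j(Z_j)$.

For each child $j$, put every vertex $v$ of layer $k<K$ at $\Phi_k(\Gamma(v))$. Draw $V_j$ as in $\mathcal M_j$, transformed by $(p,z)\mapsto(H(p),h+\eta z)$, with $H,h$ from (P1) and a small constant $\eta>0$. All vertices move linearly in each step, and layer $K$ is drawn by $\Phi_K\circ\Gamma$. By~(\ref{eq:hull}), $V_j$ lies on or slightly above $\Phi_K(Z_j)$. For small $\eta$ it is therefore on the positive side of all earlier sections.

Let $E_k$ be the subgraph induced by layers $k$ and $k+1$. By (P2) it projects to an affine image of its drawing in $\Gamma$, so it is crossing-free. By (P3), the plane of $\Phi_{k+1}$ weakly separates $E_k$ from the subgraph induced by the layers $k+1,k+2,\dots$, and meets $E_k$ only in the subgraph induced by layer $k+1$. By downward induction on $k$, the subgraph induced by $U_j$ is crossing-free. It meets the plane $z=0$ only in the subgraph induced by layer $1$. Different children lie over disjoint polygons $P_j(Z_j)$, by (C2). So $\mathcal M_i$ is crossing-free.

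{\em The first and the last step.} At the first instant of $\mathcal M_0$, every piece and every layer $k\le K$ is a horizontal homothetic copy of its drawing in $\Gamma$, and the heights increase from each layer to the next. Move linearly from $\Gamma$ to this position. Both properties hold at every positive time. Hence each $E_k$ still projects to a planar drawing, and the subgraphs $E_k$ and the pieces along a root-to-leaf path are separated by horizontal planes as before. Let $j$ be a child of $i$, and let $H_t$ be the homothety that describes $X_i$ at time $t$. The set $U_j$ projects into $H_t(Z_j)$ for $t=0$ and $t=1$. It does so for all $t$, because $(1-t)H_0(Z_j)+tH_1(Z_j)=H_t(Z_j)$ by convexity. So siblings stay over disjoint polygons, and the step is crossing-free. The same argument, with the polygons $C_j(Z_j)$, joins $\Gamma^*$ to the last drawing of $\mathcal M_0$.
\end{proof}

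\section{A Morphing Algorithm}\label{se:algorithm}

The recursion works with moves, which become three-dimensional morphs only at the very end. The next lemma shows that undoing a contraction does not increase the number of moves. It does reduce the width, and this costs one of the three logarithmic factors.

\begin{lemma}\label{le:lift}
Let $G'$ be a contraction of $G$ and let $w\ge2$. If a $(w+2)$-move on $G'$ transforms $D_0'$ into $D_1'$, then every lift $D_0$ of $D_0'$ is transformed by one $w$-move into some lift of $D_1'$.
\end{lemma}

\begin{proof}
Suppose first that the move is a link, with level functions $y_t$. For $v\in I$, let $F\subseteq[0,1]$ be the set of times at which $v$ is forced. It is the set where a polynomial of degree at most two is non-negative, and this polynomial is not zero at $0$. Hence $F\cup\{0\}$ consists of at most two closed intervals. On each of them a single sign is prescribed for $y(v)-y(a_v)$, by Lemma~\ref{le:sector}(ii) on $F$ and by $D_0$ at time $0$; these agree if $0\in F$, by Lemma~\ref{le:sector}(iii). So there is an affine function $\eta_v(t)$ with the prescribed signs and with $\eta_v(1)\ne0$. Put $y_t(v)=y_t(a_v)+\varepsilon\eta_v(t)$.

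For any time $t_0$, choose a partner of $y_{t_0}$ on $G'$ and sector vectors with second coordinates $\eta_v(t_0)$. The same first coordinates give drawings of $G$ for all $t$ near $t_0$ and all small $\varepsilon$. By compactness one $\varepsilon$ works for all $t$, and we have a link.

Suppose next that the move is a cascade on $\Gamma'$. By Lemma~\ref{le:sector}(iii), choose $u_v\in S_v(\Gamma')$ such that the reinsertion $\Gamma$ induces $D_0$. For each slide $i$ choose $u_v^i\in S_v(\Gamma'+\delta_i)$ so that $u_v^i-u_v$ is parallel to the direction of the slide. This is possible by Lemma~\ref{le:sector}(ii), in coordinates where that direction is horizontal. If none of $a,p,q$ is in $W_i$, take $u_v^i=u_v$; otherwise add $v$ to $W_i$. If all of $a,p,q$ are in $U_i$, take for $u_v^i$ the image of $u_v$ under the linear part of $A_i$, and add $v$ to $U_i$. Put
\[\delta_i(v)=\delta_i(a)+\varepsilon(u_v^i-u_v).\]
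For small $\varepsilon$ these are slides of $\Gamma$, and the hulls in (C2) remain disjoint. The map from $G$ to $G'$ does not increase distances. It sends the new sets $W_i$ and $V\setminus U_i$ to within distance $1$ of the old ones. So we have a cascade of width $w$. As $\varepsilon\to0$, every vertex in its result tends to the position of its image in the old result. After a slight rotation, the result therefore induces a lift of $D'_1$.
\end{proof}

The algorithm has an inner and an outer recursion.

\begin{lemma}\label{le:inner}
Every bipolar orientation of an $n$-vertex triangulation is transformed by $O((w+\log n)\log n)$ $w$-moves into one at distance at most $1$ from a $3$-orientation.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:round}(ii), every $3$-orientation has a bipolar orientation within distance $1$. There are finitely many triangulations with $n<n_0$, so for these Lemma~\ref{le:near} gives $O(1)$ links.

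For $n\ge n_0$, use Lemma~\ref{le:arbitrary} to reach a lift of an orientation $D'$ of a contraction $G'$ with at most $(1-c)n$ vertices. Transform $D'$ recursively with width $w+2$, and apply Lemma~\ref{le:lift} to each move in turn. By Lemma~\ref{le:undo} we arrive within distance $5$ of a $3$-orientation of $G$. By Lemma~\ref{le:near}, $O(1)$ links reduce the distance to at most $1$. The recursion has $O(\log n)$ levels, and each adds $O(w+\log n)$ moves.
\end{proof}

\begin{lemma}\label{le:outer}
Every $n$-vertex triangulation $G$ has a bipolar orientation $D_G$ into which every bipolar orientation is transformed by $O((w+\log n)\log^2n)$ $w$-moves.
\end{lemma}

\begin{proof}
For $n<n_0$ any choice of $D_G$ works, by Lemma~\ref{le:near}. Otherwise let $G'$ be the contraction of Lemma~\ref{le:universal}, which depends only on $G$, and let $D_G$ be a lift of $D_{G'}$.

Given a bipolar orientation, use Lemma~\ref{le:inner} to come within distance $1$ of a $3$-orientation. By Lemmata~\ref{le:universal} and~\ref{le:near}, $O(1)$ further links lead to a lift of some orientation of $G'$. Transform that orientation recursively into $D_{G'}$ with width $w+2$, and apply Lemma~\ref{le:lift}. We arrive at a lift of $D_{G'}$, which is joined to $D_G$ by a link, by Lemma~\ref{le:sector}(iii). The recursion has $O(\log n)$ levels, and each adds $O((w+\log n)\log n)$ moves.
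\end{proof}

\begin{theorem}\label{th:equivalent}
Any two planar straight-line drawings of a connected $n$-vertex graph with the same embedding are joined by a crossing-free 3D morph with $O(\log^3n)$ steps.
\end{theorem}

\begin{proof}
Suppose first that the graph is a triangulation. One small step on each drawing removes horizontal edges. Apply Lemma~\ref{le:outer} with $w=K+1$ to both induced orientations. Each move takes $O(1)$ steps, by Lemma~\ref{le:link} or Theorem~\ref{th:cascade}. Lemma~\ref{le:link} also joins any two drawings that induce the same orientation. Hence both drawings can be morphed into one fixed drawing that induces $D_G$, and we run the second morph backward.

In general, we extend the two drawings to drawings of one triangulation with $O(n^2)$ vertices, following the approach of~\cite{soda}. No edge of the graph may be subdivided. Enclose each drawing in a triangle, and join the triangle to the graph by a path with $O(n)$ vertices, in combinatorially the same way in both drawings. In each angle of each bounded face, put three new vertices at a common small distance from the apex, on the rays that divide the angle into four equal parts. In each face these vertices form a simple polygon. The thin strip between the polygon and the boundary of the face consists of triangles and convex quadrilaterals, which we triangulate alike in both drawings.

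Two simple $k$-gons with a given cyclic correspondence have isomorphic triangulations with $O(k^2)$ additional vertices~\cite{aronov}. Apply this to the new polygons. If a side of a polygon gets subdivided, join the subdivision vertices to the opposite vertex of the adjacent triangle of the strip. Finally, add a new outer triangle whose vertices are joined to two old external vertices each. Morph the resulting triangulation and restrict the morph to the given graph.
\end{proof}

It remains to change the embedding. A constant number of applications of Theorem~\ref{th:equivalent} suffices for this.

\begin{theorem}\label{th:main}
Any two planar straight-line drawings of an $n$-vertex planar graph are joined by a crossing-free 3D morph with $O(\log^3n)$ steps.
\end{theorem}

\begin{proof}
We may lift the connected components to different heights, translate them far apart, morph them simultaneously, and bring them back. So let the graph $G$ be connected. By Theorem~\ref{th:equivalent}, it suffices to pass from one embedding to the other by $O(1)$ {\em changes}. Here a change is a crossing-free morph with $O(1)$ steps between {\em some} drawings with the two embeddings concerned.

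{\em Changing the outer face.} We use a projection, as do Buchin {\em et al.}~\cite{buchin}. Extend the embedded graph to a maximal planar graph, and realize it as a convex polytope by Steinitz's theorem~\cite{ziegler}. Projection from a point just beyond a facet gives a planar drawing inside that facet, a Schlegel diagram. Moving the vertices along the projection rays is a crossing-free step, so two steps join any two Schlegel diagrams. Two steps also join any two injective affine images of a planar drawing, through a generic third one, because the $3\times2$ matrices of rank less than two have codimension two. Hence one change makes any face the outer face. We may thus assume that a fixed vertex $r$ is external in both embeddings.

{\em Changing all blocks at once.} Root the block tree at $r$, and let $s_B$ be the vertex of a block $B$ closest to $r$. It lies on the outer face of $B$. Call an embedding {\em unnested} if no block $B'$ lies inside a block $B$ with $s_{B'}=s_B$. Call a crossing-free morph of $B$ between planar drawings {\em pointed} if $s_B$ stays at the origin and all other vertices stay in the half-space $y>0$. We claim that one change joins two embeddings with $r$ external, provided that the second is unnested and that the two embeddings of each block are joined by a pointed morph with $O(1)$ steps.

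Order the blocks by depth, and put $B$ before $B'$ if $s_B=s_{B'}$ and $B$ encloses $B'$ in the first embedding. Then, in both embeddings, no block encloses an earlier one. We add the blocks to the morph in this order. All pointed morphs run simultaneously, and pause during an additional first and last step. A vertex of $B$ at position $(x,y,z)$ in its pointed morph is drawn at
\[s_B+\varepsilon\,(y\,u+\varepsilon'x\,u'+\varepsilon'z\,u''),\]
where $s_B$ stands for the current position of that vertex. At the beginning and at the end, $(u',u)$ is a positive basis of the plane $z=0$, and $u$ points into the angle at $s_B$ that the respective embedding prescribes for $B$. During the middle steps, $u,u',u''$ are fixed generic vectors. In the first and the last step $u$ and $u'$ move linearly; there $z=0$. By genericity, $u$ and $u'$ stay independent, and $u$ never points along an earlier edge at $s_B$; each of these events excludes only a two-dimensional set of choices for a vector in $\R^3$. For small $\varepsilon'$ the block lies in a narrow cone around $u$, and for small $\varepsilon$ it avoids all earlier edges not incident to $s_B$. This proves the claim.

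Now fix an edge $s_Bt_B$ in every block $B$. Blocks that are single edges need no motion. For the others, the change of outer face described above can be made pointed when both facets contain $s_B$. Place the polytope so that $s_B$ is the origin and its other vertices have $y>0$. A Schlegel diagram in such a facet consists of points $y\,u+\xi\,u'$, where $u$ has $y$-coordinate $1$ and $u'\ne0$ has $y$-coordinate $0$. Two steps move $u$ to $e_2$ and $u'$ to either of $\pm e_1$ without changing any $y$-coordinate. By the claim, each of the two given embeddings can therefore be changed into an unnested one in which every $s_Bt_B$ is external in $B$.

Finally, fix an $s_Bt_B$-numbering $y$ of $B$ with $y(s_B)=0$. A biconnected plane graph with an external edge $st$ has a planar straight-line drawing whose $y$-coordinates are any given $st$-numbering~\cite{eades}. So the two embeddings of $B$ have drawings $(x,y)$ and $(x',y)$. The morph
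\[(x,y,0)\to(x,y,x')\to(x',y,x')\to(x',y,0)\]
is crossing-free, as a coordinate projection is planar in each step, and it is pointed. A last application of the claim joins the two unnested embeddings.
\end{proof}

\end{document}
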